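\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Engineering entanglement among $N$ cavity modes in square-root time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a single atom can generate a GHZ state of $N$ cavity modes from vacuum in an interaction time of order $\sqrt N/g$, where $g$ bounds its coupling to each mode. Existing schemes take a time of order $N/g$. At any fixed error a bare two-level atom needs a time $O(\sqrt N(\log\log N)^{3/2})/g$. An atom carrying $O(\log(N/\epsilon))$ auxiliary qubits reaches any error $\epsilon$ within a time $96\sqrt N/g$. Neither scheme uses measurement. We also prove that the order $\sqrt N/g$ is optimal, even when coherent drives, linear optics and feedback are free.
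\end{abstract}

\maketitle

Entangled states of separate field modes are a basic resource for quantum communication and computation. The standard examples are the Greenberger-Horne-Zeilinger (GHZ) states
\begin{equation}
\ket{\Phi}=\frac{1}{\sqrt2}\left[\ket{x_1,\dots,x_N}+e^{i\phi}\ket{\bar x_1,\dots,\bar x_N}\right],
\label{target}
\end{equation}
where $x_j\in\{0,1\}$ is the photon number of mode $j$ and $\bar x_j=1-x_j$. With $\phi=0,\pi$ they form a complete basis of $N$ photonic qubits, which for $N=2$ is the Bell basis. The loss of one photon destroys their entanglement, so it matters how fast they can be made.

Several schemes generate these states with a single atom. Ikram and Saif \cite{Ikram} obtained the Bell basis with a three-level atom. They reached $N$ modes with $N+1$ atomic levels and a final projection of the atom. Sch\"on et al.\ \cite{Schon} characterized the states that one emitter can produce sequentially. Yang, Su and Han \cite{Yang} gave a measurement-free scheme in which $N$ cavities are tuned, one after another, into resonance with a qutrit. All these schemes fill one mode at a time, and the interaction time in Refs.~\cite{Ikram,Yang} is about $\pi N/2g$. Single-step entangling operations are known, but they act on cavities that have already been prepared \cite{Su}, or they entangle coherent states \cite{Loke}. To our knowledge, no single-atom scheme produces the state (\ref{target}) from vacuum in a time sublinear in $N$.

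An atom coupled to all $N$ modes at once exchanges a photon with one collective mode at the rate $g\sqrt N$. Devulapalli et al.\ \cite{Dev} showed that free particles on a star graph can be permuted in a time of order $\sqrt N$. There the central site is itself a free mode. An atom saturates after one photon. This is what allows it to create single photons, but it also makes its Rabi frequency depend on the photon number of the collective mode, which has no definite value in the state (\ref{target}). Even the exchange of two modes through a two-level system is a nontrivial control problem \cite{Laha}.

In this paper we overcome this difficulty and determine the optimal order of the preparation time. We consider an atom with ground level $\ket c$ and excited level $\ket e$, and write $\sigma=\ket c\bra e$ and $\sigma_x=\sigma+\sigma^\dagger$. The modes start in vacuum. With $\hbar=1$, the resonant Hamiltonian in the interaction picture is
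\begin{equation}
H(t)=\sum_{j=1}^N\left[g_j(t)\,a_j^\dagger\sigma+g_j^*(t)\,a_j\sigma^\dagger\right],\qquad |g_j(t)|\le g .
\label{H}
\end{equation}
In our schemes each $g_j$ either vanishes or has modulus $g$. Thus each cavity is tuned into or out of resonance, as in Ref.~\cite{Yang}, and the phase of $g_j$ is set by the preceding detuning. The cavities are never coupled directly to one another. We count the total interaction time $T$, treating classical pulses on the atom and retuning as instantaneous. We return to this idealization at the end. A scheme has error at most $\epsilon$ if its final field state $\rho$ satisfies $\bra\Phi\rho\ket\Phi\ge1-\epsilon$.

We prove three statements, for every state (\ref{target}) with $N\ge3$ and every $0<\epsilon<1/2$. First, a bare two-level atom achieves
\begin{equation}
gT=O\!\left(\sqrt N\,\left[\log\log N+\log(1/\epsilon)\right]^{3/2}\right).
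\label{res1}
\end{equation}
Second, suppose that the atom carries a register of $O(\log(N/\epsilon))$ qubits that do not couple to the field, and that classical pulses can apply any unitary to atom and register. Then
\begin{equation}
gT\le 96\sqrt N
\label{res2}
\end{equation}
is achievable. Third, every scheme, with a register of any size, obeys
\begin{equation}
gT\ge\left(\sqrt{1-\epsilon}-\sqrt\epsilon\right)\sqrt{N/2}-1 .
\label{res3}
\end{equation}
Both schemes first write the state rapidly into collective modes and then move it into the individual cavities.

We begin with the writing step. For a unit vector $v\in\mathbb C^N$ let $a^\dagger(v)=\sum_jv_ja_j^\dagger$, and let $a(v)$ be its adjoint. Orthogonal vectors define independent modes, and the $j$th basis vector $\delta_j$ defines cavity $j$. We call $v$ \emph{flat of size} $s$ if it has exactly $s$ nonzero entries, all of modulus $s^{-1/2}$. For such $v$ the couplings $g_j=ig\sqrt s\,v_j$ are allowed. In a time $\theta/(2g\sqrt s)$ they produce
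\begin{equation}
J_v(\theta)=\exp\left\{\tfrac{\theta}{2}\left[a^\dagger(v)\sigma-a(v)\sigma^\dagger\right]\right\}.
\end{equation}
The $\pi$ pulse $P_v=J_v(\pi)$ leaves $\ket{c,0}$ unchanged and takes $\ket{e,0}$ to $\ket{c,1}$. Its inverse is $P_{-v}$.

We also use a composite pulse known from trapped ions \cite{CC,SK},
\begin{equation}
Z_v=J_v(\pi)\,J_{iv}(\pi/\sqrt2)\,J_v(\pi)\,J_{iv}(\pi/\sqrt2).
\end{equation}
On the span of $\ket{e,k-1}$ and $\ket{c,k}$, the pulses $J_v(\theta)$ and $J_{iv}(\theta)$ are Bloch rotations by $\theta\sqrt k$ about perpendicular axes. For $k=1$ and for $k=2$, two of the four rotations are $\pi$ rotations about the same axis. A $\pi$ rotation reverses the sense of a rotation about a perpendicular axis. The other two rotations therefore cancel, and the product is $-1$. Hence $Z_v$ equals $1$ on $\ket{c,0}$ and $-1$ on $\ket{e,0}$, $\ket{c,1}$ and $\ket{e,1}$. With $h$ the Hadamard gate in the basis $\ket c,\ket e$, the sequence $C_v=(\sigma-\sigma^\dagger)\,hZ_vh\,P_v$ fixes $\ket{c,0}$ and takes $\ket{e,0}$ to $\ket{e,1}$. Using $C_v$ if $x_j=0$ and $\sigma_xC_v\sigma_x$ if $x_j=1$, we obtain
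\begin{equation}
\ket{c,0}\to\ket{c,x_j},\qquad \ket{e,0}\to\ket{e,\bar x_j}.
\label{write}
\end{equation}
We call this writing bit $j$ into mode $v$. It takes a time $(3+\sqrt2)\pi/(2g\sqrt s)<7/(g\sqrt s)$.

Exchanging $x$ and $\bar x$ and changing $\phi$ if necessary, we may assume $x_N=0$. Prepare the atom in $(\ket c+e^{i\phi}\ket e)/\sqrt2$, write bit $j$ into $\delta_j$ for each $j<N$, and apply $P_{\delta_N}$. The result is exactly $\ket c\ket\Phi$, after a time of order $N/g$. Now let $U$ be a unitary matrix. Let $\hat U$ be the field transformation that fixes the vacuum and satisfies $\hat Ua^\dagger(v)\hat U^\dagger=a^\dagger(Uv)$. If we use the modes $U\delta_j$ in place of $\delta_j$, we obtain $\hat U\ket\Phi$. This is fast when the columns of $U$ are flat and of large size. It remains to remove $\hat U$ quickly.

For the bare two-level atom we remove $\hat U$ by absorbing the photons in one basis and emitting them in another. Emptying a system by repeated swaps into a memory, and refilling it by the reverse sequence, is an idea of Burgarth and Giovannetti \cite{BG}. What we need to show is that flat pulses can do this with very few swaps per mode, and that the cavities not yet filled can serve as the memory.

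Take a \emph{working set} of $s$ cavities, with $s$ an odd prime, and label them by the residues modulo $s$. With $\omega=e^{2\pi i/s}$ define the vectors
\begin{equation}
(v_{r,k})_j=s^{-1/2}\,\omega^{rj^2+kj},\qquad r,k=0,\dots,s-1 .
\end{equation}
For each $r$ they form an orthonormal basis of flat vectors. These are the mutually unbiased bases of Refs.~\cite{Iv,WF}. Let $U$ be the Fourier matrix on the working set, $U\delta_k=v_{0,k}$. For $r\ne0$ each entry of $Uv_{r,k}$ is $1/s$ times a quadratic Gauss sum, whose modulus is $\sqrt s$. Thus $U\delta_k$, $v_{r,k}$ and $Uv_{r,k}$ are all flat of size $s$.

Take also a \emph{buffer} of $sL$ other cavities. Let $w_{l,k}$, with $1\le l\le L$ and $0\le k<s$, enumerate its Fourier modes, which are flat of size $sL$. Choose $r_1,\dots,r_L$ independently and uniformly from $\{1,\dots,s-1\}$. In \emph{sweep} $l$ we apply, for each $k$ in turn, the pulse $P_{v_{r_l,k}}$ followed by $P_{w_{l,k}}$. If the working mode holds $\ell$ photons and the buffer mode is empty, this pair of pulses gives
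\begin{equation}
\ket{c,\ell,0}\to\cos\frac{\pi\sqrt\ell}{2}\,\ket{c,\ell,0}-\sin\frac{\pi\sqrt\ell}{2}\,\ket{c,\ell-1,1}.
\label{pair}
\end{equation}
The atom always returns to $\ket c$, and the working set never gains a photon. A photon that is alone in its mode is removed with certainty.

Let $V$ be the unitary of all $L$ sweeps. The unitary $V'=\hat UV\hat U^\dagger$ is the same sequence with each $v_{r,k}$ replaced by $Uv_{r,k}$, so it too consists of flat pulses. Each of $V'$ and $V^{-1}$ takes a time $\pi\sqrt s\,(L+\sqrt L)/2g$. Let $\ket\psi$ be any state, independent of the $r_l$, with the atom in $\ket c$, the buffer empty, and at most $s/8$ photons in the working set. The working set may be entangled with the remaining cavities. Since $\hat U$ acts as the identity when the working set is empty,
\begin{equation}
\left\|V^{-1}V'\,\hat U\ket\psi-\ket\psi\right\|=\left\|(\hat U-1)V\ket\psi\right\|\le2\sqrt q ,
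\label{transfer}
\end{equation}
where $q$ is the probability that the working set is not empty in $V\ket\psi$. When $q$ is small, $V^{-1}V'$ therefore removes $\hat U$ and returns the buffer to vacuum. We never need to know the intermediate state of the buffer.

To estimate $q$, let $\hat n_j=a_j^\dagger a_j$, and let $\hat n$ be the total photon number of the working set. Expand $a^\dagger(v_{r,k})^2a(v_{r,k})^2$ in the products $a_{j_1}^\dagger a_{j_2}^\dagger a_{j_3}a_{j_4}$. Summing over all $r$ and $k$ imposes $j_1+j_2=j_3+j_4$ and $j_1^2+j_2^2=j_3^2+j_4^2$ modulo $s$. As $s$ is an odd prime, $(j_3,j_4)$ is then a permutation of $(j_1,j_2)$. Therefore
\begin{equation}
\sum_{r,k}a^\dagger(v_{r,k})^2a(v_{r,k})^2
=2\sum_{i\ne j}\hat n_i\hat n_j+\sum_j\hat n_j(\hat n_j-1)\le2\hat n(\hat n-1).
\label{design}
\end{equation}

For the analysis only, imagine that $\hat n$ is measured at the start and that the photon number of each buffer mode is measured after its use. This does not change $q$, because $V$ conserves the total excitation number of atom, working set and buffer, and uses each buffer mode once. Given all earlier choices and outcomes, the working set has a definite photon number $n\le s/8$ before sweep $l$. Let $n'$ be the number after the sweep. By Eq.~(\ref{pair}), a mode with $\ell$ photons retains at most $\ell(\ell-1)$ of them. We average over $r_l$ and use Eq.~(\ref{design}), dropping its nonnegative terms with $r=0$. The conditional mean of $n'$ then obeys
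\begin{equation}
\mathbb E\,n'\le\frac{2n(n-1)}{s-1}\le\frac{2n^2}{s}.
\end{equation}
In terms of $y=4n/s$ this reads $\mathbb E\,y'\le y^2/2$. Call the sweep successful if $y'\le y^2$. By Markov's inequality each sweep succeeds with conditional probability at least $1/2$.

The density therefore falls doubly exponentially, as in parallel load balancing \cite{Adler}. Initially $y\le1/2$, and $y$ never increases. After $d=\lceil\log_2\log_2N\rceil$ successes we have $y\le2^{-2^d}\le1/s$, which forces $n=0$. The number $D$ of successes in $L$ sweeps satisfies $\mathbb E\,2^{-D}\le(3/4)^L$. Hence the mean of $q$ over the $r_l$ is bounded by
\begin{equation}
\mathbb E\,q\le\Pr(D\le d-1)\le2^{d-1}(3/4)^L\le(3/4)^L\log_2N .
\label{q}
\end{equation}

We now build the GHZ state in stages, reserving cavity $N$ to hold the state of the atom. Suppose that $m$ of the other cavities have not yet received their bits and are empty, with $m\ge16(L+1)$. By Bertrand's postulate there is a prime $s$ with
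\begin{equation}
\frac{m}{2(L+1)}<s\le\frac{m}{L+1},
\end{equation}
and $s>8$. Choose a working set and a buffer among these $m$ cavities, and select $\nu=\lfloor s/8\rfloor$ cavities of the working set. The stage has four steps. We write the bit of each selected cavity $j$ into $U\delta_j$. We store the state of the atom with $P_{\delta_N}$. We apply $V^{-1}V'$. Finally we recover the state of the atom with $P_{\delta_N}^{-1}$.

After the second step the state is $\hat U\ket\psi$, where $\ket\psi$ is the state that would have arisen had we written the bits into the modes $\delta_j$. By Eq.~(\ref{transfer}), the stage places $\nu$ bits in their own cavities and leaves the other $m-\nu$ cavities empty, up to an error $2\sqrt q$ in norm. In units of $1/g$ its duration is at most
\begin{equation}
\frac{7\nu}{\sqrt s}+\pi+\pi\sqrt s\,(L+\sqrt L)\le2\pi(L+1)\sqrt s\le2\pi\sqrt{(L+1)m}.
\end{equation}
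Once $m<16(L+1)$, we write the remaining bits directly and finish with $P_{\delta_N}$.

Put $\gamma=1/[32(L+1)]$. Since $\nu\ge s/16>\gamma m$, at most $N(1-\gamma)^i$ cavities remain after $i$ stages. The number of stages is therefore $R\le\gamma^{-1}\ln N$, and the sum of $\sqrt m$ over all stages is at most $2\sqrt N/\gamma$. This gives
\begin{equation}
gT\le128\pi\,(L+1)^{3/2}\sqrt N+112\,(L+1).
\label{time1}
\end{equation}
All steps are unitary, so the final error in norm is at most $\sum_{i=1}^R2\sqrt{q_i}$, with each $q_i$ evaluated on the ideal state of stage $i$. The infidelity is at most the square of this sum. By the Cauchy-Schwarz inequality and Eq.~(\ref{q}), its mean is at most
\begin{equation}
4R^2(3/4)^L\log_2N\le2^{12}(L+1)^2(\log_2N)^3(3/4)^L .
\end{equation}
This is below $\epsilon$ for some $L=O(\log\log N+\log(1/\epsilon))$. We may either draw the $r_l$ afresh in each run or fix a choice that does at least as well as the mean. Equation~(\ref{time1}) now proves Eq.~(\ref{res1}).

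We turn to the atom with a register, for which the logarithmic factor can be removed. The idea is to exchange many collective modes with the register at once. Let $v_1,\dots,v_B$ be flat vectors of size $M$ with disjoint supports, and put $A_i=a(v_i)$. Let the register represent the states of $B$ fictitious oscillators with at most $K$ quanta in total. Their truncated annihilation operators $b_i$ satisfy
\begin{equation}
\sum_ib_i^\dagger b_i\le K,\qquad \sum_ib_ib_i^\dagger\le K+B .
\end{equation}

We use the dual form of the noncommutative Khintchine inequality of Lust-Piquard and Pisier \cite{LP}, with the constant found by Haagerup and Musat \cite{HM}. It states that for any square matrices $b_1,\dots,b_B$ there are matrices $X(\xi)$, indexed by $\xi\in\{\pm1\}^B$, such that
\begin{equation}
2^{-B}\sum_\xi\xi_iX(\xi)=b_i,\qquad
\|X(\xi)\|^2\le3\max\Big\{\Big\|\sum_ib_i^\dagger b_i\Big\|,\Big\|\sum_ib_ib_i^\dagger\Big\|\Big\}.
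\label{khin}
\end{equation}
With $\mu=\sqrt{3(K+B)}$, each $X(\xi)/\mu$ has norm at most one. Its polar decomposition has the form $W_0\cos\Theta$, with $W_0$ unitary and $\Theta$ Hermitian. It is thus the mean of the two unitaries $W_\pm(\xi)=W_0e^{\pm i\Theta}$.

Because the supports of the $v_i$ are disjoint, Eq.~(\ref{H}) allows the Hamiltonian $g\sqrt M\sum_i\xi_i(A_i^\dagger\sigma+{\rm h.c.})$ for every $\xi$. Conjugation by the pulse $\ket c\bra c\otimes W_\pm(\xi)+\ket e\bra e\otimes1$ replaces $\sigma$ by $\sigma\otimes W_\pm(\xi)$. A further conjugation by $\sigma_x$ turns this into $\sigma^\dagger\otimes W_\pm(\xi)$. We have obtained $2^{B+2}$ Hamiltonians. By Eq.~(\ref{khin}) their mean is
\begin{equation}
\bar H=\frac{g\sqrt M}{2\mu}\,\sigma_x\sum_{i=1}^B\left(A_i^\dagger b_i+A_ib_i^\dagger\right).
\end{equation}

We cycle through these Hamiltonians in equal time slices, within a fixed total time $\tau$. As the number of cycles grows, the evolution converges strongly to $e^{-i\bar H\tau}$. Indeed, each Hamiltonian is linear in the field operators, with bounded coefficients. On a state with at most $n$ photons, the $k$th term of the Dyson series is therefore bounded by $(C\tau)^k\sqrt{(n+k)!/n!}/k!$, with $C$ independent of the number of cycles. These bounds are summable, and each term tends to the corresponding term for $\bar H$.

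Put the atom in the $+1$ eigenstate of $\sigma_x$ and choose
\begin{equation}
\tau=\frac{\pi\sqrt{3(K+B)}}{g\sqrt M}.
\label{tau}
\end{equation}
The Hamiltonian $\bar H$ conserves the total number of quanta in the modes $A_i$ and the register. If this number is at most $K$, the truncation has no effect. Then $e^{-i\bar H\tau}$ exchanges the $B$ modes with the register, with a phase $-i$ for each quantum. We start with the register empty, perform an exchange, apply a number-conserving unitary to the register, and perform a second exchange. The phases can be absorbed into the register unitary. In a time $2\tau$ we have thus applied any desired number-conserving unitary to the $B$ modes, provided that they hold at most $K$ photons.

To use this operation, divide the cavities into blocks according to the base-four expansion of $N$. Each block has a size $S=4^k$, and each size occurs at most three times. Let $u$ be the $4\times4$ matrix with diagonal entries $1/2$ and off-diagonal entries $-1/2$. It is real and symmetric, and $u^2=1$. The columns of the normalized $4\times4$ Walsh-Hadamard matrix are flat eigenvectors of $u$. We now let $U$ act as $u^{\otimes k}$ on each block of size $4^k$. Its columns are flat of size $S$, so the writing step produces $\hat U\ket\Phi$ in a time at most $7\sqrt S/g$ per block. Since $U^2=1$, it suffices to apply $\hat U$ once more.

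Let $B$ be the smallest power of four with $2^B\ge9N^2/\epsilon$, and take $K=4B$. The register has dimension $\binom{5B}{B}\le2^{5B}$, so $5B=O(\log(N/\epsilon))$ qubits are enough. On a block with $S\ge B$ put $M=S/B$, and write $U=U_B\otimes U_M$ on $\mathbb C^B\otimes\mathbb C^M$. The matrix $U_M$ has an orthonormal basis of eigenvectors $w$ that are flat of size $M$, with eigenvalues $\pm1$. For each $w$, the $B$ vectors $v_i=\delta_i\otimes w$ are flat of size $M$ and have disjoint supports, and $U$ acts on their span as $\pm U_B$. On this block $\hat U$ is thus a product of $M$ commuting factors, each of the kind just constructed. By Eq.~(\ref{tau}) they take a total time
\begin{equation}
2M\tau=2\pi\sqrt{15\,S}/g .
\end{equation}
On a block with $S<B$ we replace $B$ by $S$ and $K$ by $4S$. The same formula for the time holds, and the cutoff is never exceeded because the block contains at most $S$ photons.

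Every block therefore takes less than $(7+2\pi\sqrt{15})\sqrt S/g<32\sqrt S/g$. For a block of size $S$, the square roots of the sizes of all smaller blocks sum to less than $3\sqrt S$. Those of the blocks of equal size sum to at most $3\sqrt S$. Summing over blocks gives $(\sum\sqrt S)^2\le\sum\sqrt S\,(3\sqrt S+6\sqrt S)=9N$, and so $gT\le96\sqrt N$.

It remains to bound the error due to the cutoff. Let $\hat n_w=\sum_iA_i^\dagger A_i$ be the photon number of the $B$ modes belonging to $w$. It commutes with all factors of $\hat U$, so its distribution in each ideal intermediate state is the same as in $\ket\Phi$. Consider first the Fock state $\ket x$. If it has $\ell\le M$ photons on the support of $v_i$, then
\begin{equation}
\frac{1}{k!}\bra xA_i^{\dagger k}A_i^k\ket x=\frac{k!}{M^k}\binom{\ell}{k}\le1 .
\end{equation}
By the binomial expansion, the mean of $(3/2)^{A_i^\dagger A_i}$ is at most $\sum_k2^{-k}=2$. The $B$ modes are independent in $\ket x$, since their supports are disjoint. Markov's inequality gives
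\begin{equation}
\Pr(\hat n_w>4B)\le2^B(2/3)^{4B}<2^{-B}.
\end{equation}
The same holds for $\ket{\bar x}$, so the probability in $\ket\Phi$ is below $2^{1-B}$. Each of the at most $N$ factors thus contributes less than $2\cdot2^{(1-B)/2}$ to the error in norm. In the limit of many cycles the infidelity is at most $8N^22^{-B}\le8\epsilon/9$. It is therefore below $\epsilon$ for a finite number of cycles, which proves Eq.~(\ref{res2}).

We now show that no scheme has a smaller order of time. For this purpose the atom may be any quantum system, and $\sigma$ any operator on it of norm at most one. We allow, at no cost in time, arbitrary operations and measurements on the atom, with feedback on all later controls. We also allow coherent displacements of the modes, passive linear mixing of the modes, and resetting of modes to vacuum. When the duration depends on the outcomes, $T$ denotes its mean, so repetition until success is included. We follow the quantity
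\begin{equation}
\Lambda=\tr\sqrt\Gamma,\qquad
\Gamma_{jk}=\langle a_j^\dagger a_k\rangle-\langle a_j^\dagger\rangle\langle a_k\rangle .
\end{equation}
The closest earlier argument is that of Furches and Ortiz Marrero \cite{Furches}. They use the intermode coherence matrix to bound the total displacement needed for qubit-to-oscillator transfer in measurement-free circuits.

Let $\ket\psi$ purify the state, and let $Q=1-\ket\psi\bra\psi$. Define a linear map $F$ on $\mathbb C^N$ by $F\delta_j=Qa_j\ket\psi$. Then $F^\dagger F=\Gamma$, so $\Lambda$ is the trace norm of $F$. Whatever else acts on the atom, the Heisenberg equation is $\dot a_j=-ig_j(t)\sigma(t)$. Hence $\dot F\delta_j=-ig_jQ\sigma(t)\ket\psi$. This map has rank at most one, and its trace norm is at most $(\sum_j|g_j|^2)^{1/2}$. If no more than $N_0$ couplings are on at any instant, $\Lambda$ grows at a rate of at most $g\sqrt{N_0}$.

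The free operations do not increase $\Lambda$ on average. A displacement leaves $F$ unchanged. Passive mixing multiplies $F$ by a unitary, and a reset multiplies it by a projector. Consider next a measurement on the atom with outcome probabilities $p_\alpha$ and conditional matrices $\Gamma_\alpha$. The difference $\Gamma-\sum_\alpha p_\alpha\Gamma_\alpha$ is the covariance matrix of the conditional mean fields, so it is positive semidefinite. Since $\tr\sqrt{\,\cdot\,}$ is monotone and concave, $\sum_\alpha p_\alpha\Lambda_\alpha\le\Lambda$. Initially $\Lambda=0$, and at the end we have
\begin{equation}
\mathbb E\,\Lambda\le g\sqrt{N_0}\,T .
\label{growth}
\end{equation}

Consider a final state with fidelity $f$. Write its purification as $\ket\psi=\sqrt f\,\ket\Phi\ket\chi+\ket{\psi'}$, where $\ket\chi$ is a unit vector and the field part of $\ket{\psi'}$ is orthogonal to $\ket\Phi$. For $N\ge3$ the vectors $\sqrt2\,a_j\ket\Phi$ are, up to phases, distinct Fock states. Thus $Y\delta_j=\sqrt2\,a_j\ket\Phi\ket\chi$ defines an isometry $Y$. Put $F_0\delta_j=a_j\ket\psi$. The total photon number operator maps $\ket\Phi$ to $(N/2)\ket\Phi$ plus an orthogonal vector of norm at most $N/2$. Therefore
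\begin{equation}
\left|\tr Y^\dagger F_0\right|=\sqrt2\,\Big|\bra\Phi\bra\chi\sum_j\hat n_j\ket\psi\Big|
\ge\frac{N}{\sqrt2}\left(\sqrt f-\sqrt{1-f}\right).
\end{equation}
The difference $F_0-F$ has rank at most one, so the two maps agree on the orthogonal complement of some unit vector $z$. The state $Yz$ has at most $N-1$ photons, which gives $|z^\dagger Y^\dagger F_0z|\le\|\sum_jz_j^*a_j^\dagger\,Yz\|\le\sqrt N$. It follows that
\begin{equation}
\Lambda\ge\left|\tr Y^\dagger F(1-zz^\dagger)\right|\ge\frac{N}{\sqrt2}\,\eta(f)-\sqrt N ,
\end{equation}
where $\eta(f)=\max\{0,\sqrt f-\sqrt{1-f}\}$. The function $\eta$ is convex and nondecreasing. Averaging over the outcomes and using Eq.~(\ref{growth}), we find
\begin{equation}
g\sqrt{N_0}\,T\ge\frac{N}{\sqrt2}\left(\sqrt{1-\epsilon}-\sqrt\epsilon\right)-\sqrt N .
\label{limit}
\end{equation}
Setting $N_0=N$ proves Eq.~(\ref{res3}). Setting $N_0=1$ shows that every scheme addressing one cavity at a time needs a time of order $N/g$.

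Equation~(\ref{limit}) also holds for the multilevel atom of Ref.~\cite{Ikram}, in which mode $j$ couples to its own transition $\sigma_j=\ket c\bra{e_j}$. In that case $\sum_j\sigma_j^\dagger\sigma_j\le1$. The map $\dot F$ then has at most $N_0$ nonzero columns and Hilbert-Schmidt norm at most $g$, so its trace norm is again at most $g\sqrt{N_0}$.

We close with the requirements for an experiment. A natural setting is one superconducting qubit coupled to many tunable resonators. Our comparison with earlier schemes is made at equal $g$, so it is unaffected if $g$ decreases with $N$, as it does in the device of Ref.~\cite{Yang}. The collective Rabi frequencies must remain small compared with the atomic frequency and with the detunings of idle cavities. The first scheme uses $O(NL)$ pulses and retunings. Equation~(\ref{res1}) therefore also bounds its total duration if each of these takes a time $O(1/(g\sqrt N))$. With a fixed switching time the total duration would again be at least linear in $N$. The second scheme needs much faster control of the register.

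The advantage proved here is asymptotic, and we have not optimized the constants. The bound (\ref{res2}) falls below $\pi N/2$ only for $N$ above about $3700$, and the bound (\ref{time1}) does so only for far larger $N$. For an atom with a logarithmic register, Eqs.~(\ref{res2}) and (\ref{res3}) fix the optimal interaction time at $\Theta(\sqrt N)/g$ for every fixed error below $1/2$. For a bare two-level atom they and Eq.~(\ref{res1}) leave a factor $(\log\log N)^{3/2}$, and we do not know whether it can be removed.

\end{document}
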